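\documentclass[a4paper]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\KInj}[1]{\mathsf K(\operatorname{\mathsf{Inj}}#1)}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\stmod}{\operatorname{\mathsf{stmod}}}
\newcommand{\lra}{\longrightarrow}
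\newcommand{\xra}{\xrightarrow}
\newcommand{\mcV}{\mathcal V}
\newcommand{\sfi}{\mathsf i}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfT}{\mathsf T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}

\title[Local duality via residues]{Local duality for finite group schemes\\ via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Local duality, Serre duality, finite group scheme, stable module category, Noether normalisation}
\subjclass[2020]{16G10 (primary); 13D45, 18G80, 20C20, 20G10}

\begin{document}

\begin{abstract}
A short proof is given of the local duality theorem of Benson, Iyengar, Krause, and Pevtsova for the stable module category of a finite group scheme, and of the resulting local Serre duality. The duality at a homogeneous prime $\fp$ of the cohomology ring is obtained in one step from the duality for projective modules, by taking residues along a Noether normalisation of the quotient by $\fp$. No extension of the ground field and no reduction to closed points is needed.
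\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is duality for the representations of a finite group scheme $G$ over a field $k$. The classical statement is Tate duality, which provides the stable category $\stmod G$ of finite dimensional $G$-modules with the Serre functor $\Omega\delta_G\otimes_k-$. Here $\Omega$ is the syzygy functor and
\[
\delta_G:=\Hom_k(kG,k)\otimes_{kG}k\cong\Hom_k(\Hom_G(k,kG),k)
\]
is the modular character, a one dimensional module over the group algebra $kG$.

Benson, Iyengar, Krause, and Pevtsova~\cite{BIKP19} discovered that there is such a duality at each point $\fp$ of $\Proj H^*(G,k)$. Let $\gamma_\fp(\stmod G)$ be the category with graded morphisms $\sHom^*_G(M,N)_\fp$, whose objects are the finite dimensional modules $M$ for which $\sHom^*_G(M,M)_\fp$ is $\fp$-torsion. Write $I(\fp)$ for the graded injective hull of $H^*(G,k)/\fp$, and $d$ for the Krull dimension of this quotient ring.

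\begin{theorem}[{\cite[Theorem~1.1]{BIKP19}}]
\label{thm:serre}
The functor $\Omega^d\delta_G\otimes_k-$ is a Serre functor on $\sfC:=\gamma_\fp(\stmod G)$. That is, it is an equivalence and there are isomorphisms
\[
\Hom_{H^*(G,k)}(\Hom^*_\sfC(M,N),I(\fp))\cong\Hom_\sfC(N,\Omega^d\delta_G\otimes_kM)\,,
\]
natural in the objects $M,N$ of $\sfC$.
\end{theorem}

This is a consequence of their main theorem, which concerns the stable category $\StMod G$ of all $G$-modules and its local cohomology functor $\gam_\fp$.

\begin{theorem}[{\cite[Theorems~1.2 and 5.1]{BIKP19}}]
\label{thm:main}
For each integer $i$ there is an isomorphism
\[
\tExt^i_G(M,\gam_\fp(\delta_G))\cong\Hom_{H^*(G,k)}(H^{*-d-i}(G,M),I(\fp))\,,
\]
natural in the arbitrary $G$-module $M$.
\end{theorem}

For finite groups this statement goes back to a conjecture of Benson~\cite{Benson01}. It was proved by Benson and Greenlees~\cite{BG08} using cochains on classifying spaces, and again by Benson~\cite{Benson08} using an embedding in a general linear group. The proof for group schemes in \cite{BIKP19} has two stages. Closed points of $\Proj H^*(G,k)$ are handled by Tate duality. Any other point is lifted to a closed point over a transcendental extension of $k$, using the theory of generic points from \cite[\S\S7--8]{BIKP18}, and one shows that both sides of the duality descend, after tensoring with a suitable Koszul object. The later extension to Gorenstein algebras~\cite{BIKP21} follows the same plan.

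Our proof has neither stage. It starts from the elementary isomorphism
\[
\Hom_G(X,\delta_G)\cong\Hom_k(\Hom_G(k,X),k)\qquad\text{for $X$ projective.}
\]
In the homotopy category of injective $G$-modules this is a duality at the maximal ideal of $H^*(G,k)$. The result below carries such a duality directly to every prime; the terminology is recalled in Section~\ref{sec:torsion}.

\begin{theorem}
\label{thm:general}
Let $R=k\oplus R^1\oplus R^2\oplus\cdots$ be a finitely generated graded commutative $k$-algebra with maximal ideal $\fm:=R^{\geqslant1}$, and let $\sfT$ be a noetherian compactly generated $R$-linear triangulated category. Suppose that $C$ and $W$ are compact objects and that there is a natural isomorphism
\[
\Hom_\sfT(X,W)\cong\Hom_k(\Hom_\sfT(C,X),k)\qquad\text{for $\fm$-torsion $X$.}
\]
Then for each $\fp$ in $\Spec R$, with $d:=\dim R/\fp$, there is a natural isomorphism
\[
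\Hom_\sfT(X,\Si^{-d}\gam_\fp W)\cong\Hom_R(\Hom^*_\sfT(C,X),I(\fp))\qquad\text{for all $X$ in $\sfT$.}
\]
\end{theorem}

The idea is as follows. Choose a Noether normalisation $P=k[a_1,\dots,a_d]$ of $R/\fp$. For a compact $\fp$-torsion object $X$, the object $X/(a_1^\infty,\dots,a_d^\infty)$ is $\fm$-torsion, and it has the same morphisms to $W$ as $\Si^dX$. If $N:=\Hom^*_\sfT(C,X)$ is free over $P$, the cohomology of this object is $N/(a_1^\infty,\dots,a_d^\infty)$, and the residue pairing identifies the $k$-dual of that with the $P$-dual of $N$. If $N$ is not free, the same holds up to an error that is annihilated by a nonzero element of $P$. Localising at $\fp$ removes the error.

The closest antecedent of this argument is the work of Greenlees and Lyubeznik~\cite{GL00}. They apply Grothendieck's dual localisation, in which one takes Matlis duals before localising, to the local cohomology spectral sequence of Greenlees~\cite{Greenlees95}. We too dualise and then localise. The additional observation is that, over a normalisation of $R/\fp$, all that matters of such a spectral sequence is one edge map. This map can be written down directly, and its naturality produces a morphism in $\sfT$. Normalisations also appear in the work of Barthel, Heard, and Valenzuela~\cite{BHV18}, but there they are maps of ring spectra, whereas $P$ is just a subring of $R$.

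Theorem~\ref{thm:general} is proved in Section~\ref{sec:residues}, and Theorems~\ref{thm:main} and~\ref{thm:serre} are deduced in Sections~\ref{sec:G} and~\ref{sec:serre}. We use finite generation of cohomology, Noether normalisation, and the formal properties of local cohomology functors and of complexes of injectives. No result from \cite{BIKP18,BIKP19,BIKP21} is used.

\section{Torsion and localisation}
\label{sec:torsion}

This section fixes notation and states the facts that we need from \cite{BIK08,BIK11}. Let $R$ and $\fm$ be as in Theorem~\ref{thm:general}. Modules are graded, and elements, ideals and localisations are homogeneous. We write $\Hom$ for maps of degree zero, $\Hom^*$ for the graded module of maps of all degrees, and $N^\vee:=\Hom^*_k(N,k)$. An $R$-module $N$ is \emph{$\fa$-torsion} if each of its elements is annihilated by a power of the ideal $\fa$. It is \emph{$\fp$-local}, for a prime $\fp$, if $N\to N_\fp$ is bijective. The injective hull $I(\fp)$ of $R/\fp$ is both $\fp$-torsion and $\fp$-local.

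\subsection*{Local cohomology}
Let $\sfT$ be a compactly generated triangulated category that is \emph{$R$-linear}, meaning that $R$ maps to its graded centre. Then
\[
\Hom^*_\sfT(X,Y):=\bigoplus_{n\in\bbZ}\Hom_\sfT(X,\Si^nY)
\]
is an $R$-module. One calls $\sfT$ \emph{noetherian} if this module is finitely generated whenever $X$ and $Y$ are compact. An object $X$ is \emph{$\fa$-torsion}, or \emph{$\fp$-local}, if $\Hom^*_\sfT(D,X)$ has that property for every compact $D$.

The $\fa$-torsion objects form a localising subcategory, generated by the $\fa$-torsion objects that are compact in $\sfT$, and its inclusion has a right adjoint $\gam_{\mcV(\fa)}$; see \cite[\S4 and Theorem~6.4]{BIK08}. The inclusion of the $\fp$-local objects has a left adjoint $X\mapsto X_\fp$, and by \cite[Theorem~4.7]{BIK08} one has
\begin{equation}
\label{eq:local}
\Hom^*_\sfT(D,X_\fp)\cong\Hom^*_\sfT(D,X)_\fp\qquad\text{for $D$ compact.}
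\end{equation}
These exact functors commute \cite[Proposition~6.1]{BIK08}, and one sets
\[
\gam_\fp X:=\gam_{\mcV(\fp)}(X_\fp)\cong(\gam_{\mcV(\fp)}X)_\fp\,.
\]

\subsection*{Inverting an element}
Let $a\in R$ have even degree. For a module $N$, let $\tau_aN$ be the kernel and $N/a^\infty$ the cokernel of $N\to N[1/a]$. For an object $X$, set $X/a^\infty:=\Si\gam_{\mcV(a)}X$. There is a functorial exact triangle
\begin{equation}
\label{eq:triangle}
X\lra X[1/a]\lra X/a^\infty\lra\Si X
\end{equation}
in which $X[1/a]$ is the homotopy colimit of $X\xra{a}\Si^{|a|}X\xra{a}\Si^{2|a|}X\to\cdots$; see \cite[Proposition~2.9]{BIK11}. The functor $X\mapsto X[1/a]$ is exact and preserves coproducts. For compact $D$ one has $\Hom^*_\sfT(D,X[1/a])\cong\Hom^*_\sfT(D,X)[1/a]$, so the triangle gives a natural exact sequence of $R$-modules
\begin{equation}
\label{eq:ses}
0\lra\Hom^*_\sfT(D,X)/a^\infty\lra\Hom^*_\sfT(D,X/a^\infty)\lra\tau_a\Hom^*_\sfT(D,\Si X)\lra0\,.
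\end{equation}

\subsection*{Objects representing Matlis duals}
For a compact object $C$, set $H^*_C(X):=\Hom^*_\sfT(C,X)$. By Brown representability there is an object $T_\fp(C)$ with
\begin{equation}
\label{eq:T}
\Hom_\sfT(-,T_\fp(C))\cong\Hom_R(H^*_C(-),I(\fp))\,.
\end{equation}
When $\sfT$ is noetherian, $T_\fp(C)$ is $\fp$-local and $\fp$-torsion, because $\Hom^*_R(N,I(\fp))$ is so for every finitely generated $R$-module $N$. The conclusion of Theorem~\ref{thm:general} says that $\gam_\fp W\cong\Si^dT_\fp(C)$.

\section{Passage to a Noether normalisation}
\label{sec:residues}

Here we prove Theorem~\ref{thm:general}. Its notation and hypotheses are in force, and the prime $\fp$ is fixed.

\begin{construction}
\label{con:residue}
By graded Noether normalisation \cite[Theorem~1.5.17]{BH98}, there are elements $a_1,\dots,a_d$ in $\fm$ whose images in $R/\fp$ are algebraically independent and generate a subalgebra over which $R/\fp$ is finite. After squaring them, we may assume that their degrees are even. Then
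\[
P:=k[a_1,\dots,a_d]
\]
is a central polynomial subalgebra of $R$ with $P\cap\fp=0$, and the ideal $\fp+(a_1,\dots,a_d)$ contains a power of $\fm$. Let $Q$ be the graded field of fractions of $P$.

Define $P$-modules $E_0:=P$ and $E_i:=E_{i-1}/a_i^\infty$. A $k$-basis of $E_i$ is given by the Laurent monomials whose exponents are negative for $a_1,\dots,a_i$ and nonnegative for the other variables. In particular, $a_i$ acts injectively on $E_{i-1}$. The ideal $\omega:=(a_1\cdots a_d)P$ has as a basis the monomials with all exponents positive. Hence the residue pairing, which takes the constant term of a product, gives an isomorphism of $P$-modules
\begin{equation}
\label{eq:residue}
E_d^\vee\cong\omega\,.
\end{equation}

Now do the same in $\sfT$, as in the chromatic resolution~\cite{Ravenel84}: for an object $X$, set $X_0:=X$ and $X_i:=X_{i-1}/a_i^\infty$. Define natural $P$-linear maps
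\[
\partial_i\colon H^*_C(X)\otimes_PE_i\lra H^*_C(X_i)
\]
by taking $\partial_0$ to be the identity and $\partial_i$ to be the composite
\begin{equation}
\label{eq:partial}
(H^*_C(X)\otimes_PE_{i-1})/a_i^\infty\xra{\ \partial_{i-1}/a_i^\infty\ }H^*_C(X_{i-1})/a_i^\infty\lra H^*_C(X_i)\,,
\end{equation}
where the second map is the injection in \eqref{eq:ses}.
\end{construction}

Call a map $f$ of $P$-modules an \emph{isogeny} if some nonzero $c\in P$ annihilates its kernel and its cokernel. It is equivalent to ask for a homogeneous $P$-linear map $g$ in the opposite direction such that $fg$ and $gf$ are multiplication by a nonzero element of $P$. Indeed, given $c$, set $g(y):=cx$ for any $x$ with $f(x)=cy$; then $fg=c^2$ and $gf=c^2$. The converse is clear. Thus isogenies are closed under composition, and they are preserved by tensor products and by the functors $(-)/a_i^\infty$, $\tau_{a_i}$ and $(-)^\vee$.

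\begin{lemma}
\label{le:isogeny}
If $H^*_C(X)$ is finitely generated over $P$, then each $\partial_i$ is an isogeny.
\end{lemma}

\begin{proof}
A maximal linearly independent subset of $H^*_C(X)$ spans a free $P$-submodule $F$. The quotient is a finitely generated torsion module, so $F\to H^*_C(X)$ is an isogeny. Suppose that $\partial_{i-1}$ is an isogeny. Then so are the first map in \eqref{eq:partial} and the composite
\[
F\otimes_PE_{i-1}\lra H^*_C(X)\otimes_PE_{i-1}\lra H^*_C(X_{i-1})\,.
\]
Since $a_i$ acts injectively on $F\otimes_PE_{i-1}$, applying $\tau_{a_i}$ shows that $\tau_{a_i}H^*_C(X_{i-1})$ is annihilated by a nonzero element of $P$. By \eqref{eq:ses}, the second map in \eqref{eq:partial} is therefore an isogeny too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set $T:=T_\fp(C)$. The triangles \eqref{eq:triangle} give natural morphisms $X_d\to\Si X_{d-1}\to\cdots\to\Si^dX$.

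\begin{claim}
For every $X$, the map $\Hom^*_\sfT(\Si^dX,W)\to\Hom^*_\sfT(X_d,W)$ is bijective. If $X$ is $\fp$-torsion, then $X_d$ is $\fm$-torsion.
\end{claim}

For the first assertion it suffices that $\Hom^*_\sfT(U[1/a_i],W)=0$ for all objects $U$. The $U$ with this property form a localising subcategory, so we may assume that $U$ is compact. Then $\Hom^*_\sfT(U,W)$ is finitely generated over $R$, and hence bounded below. For each $j$, the inverse system $\Hom_\sfT(\Si^{n|a_i|}U,\Si^jW)$ is thus zero for $n\gg0$, and the Milnor sequence of the homotopy colimit gives the vanishing. For the second assertion, \eqref{eq:ses} and induction show that $X_i$ is $(\fp+(a_1,\dots,a_i))$-torsion. This proves the claim.

\medskip

For a $\fp$-torsion object $X$, let $\theta_X$ be the following composite.
\begin{align*}
\Hom^*_\sfT(X,\Si^{-d}W)&\cong\Hom^*_\sfT(X_d,W)\\
&\cong H^*_C(X_d)^\vee\\
&\xra{\partial_d^\vee}(H^*_C(X)\otimes_PE_d)^\vee\\
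&\cong\Hom^*_P(H^*_C(X),\omega)\\
&\subseteq\Hom^*_P(H^*_C(X),Q)\\
&\cong\Hom^*_\sfT(X,T)
\end{align*}
The first isomorphism comes from the claim. The second is the hypothesis on $W$, applied to the suspensions of the $\fm$-torsion object $X_d$. The third is adjunction and \eqref{eq:residue}. The last is Lemma~\ref{le:hull} and \eqref{eq:T}, applied to the suspensions of $X$. Each step is natural in $X$ and commutes with suspension up to sign. Each is also $P$-linear; for the second and the last isomorphism this follows from naturality, since $P$ acts through morphisms between suspensions.

On $\fp$-torsion objects, $\Hom_\sfT(-,\Si^{-d}W)$ is represented by $Y:=\gam_{\mcV(\fp)}\Si^{-d}W$. By Yoneda's lemma, the degree zero part of $\theta$ is induced by a morphism
\[
\phi\colon Y\lra T\,,
\]
and then $\Hom^*_\sfT(X,\phi)$ agrees with $\theta_X$ up to a sign in each degree.

Let $X$ be compact and $\fp$-torsion. Then $H^*_C(X)$ is finitely generated over some $R/\fp^n$, and hence over $P$. So $\partial_d^\vee$ is an isogeny, by Lemma~\ref{le:isogeny}. Moreover, any map $H^*_C(X)\to Q$ lands in $\omega$ after multiplication by a nonzero element of $P$. It follows that each element of the kernel or cokernel of $\Hom^*_\sfT(X,\phi)$ is annihilated by a nonzero element of $P$. As $P\cap\fp=0$, we conclude from \eqref{eq:local} that $\Hom^*_\sfT(X,\phi_\fp)$ is bijective.

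The cone of $\phi_\fp$ is $\fp$-torsion, because $Y$ and $T$ are. We have just seen that it receives no nonzero morphism from a compact $\fp$-torsion object, so it is zero. Since $T$ is $\fp$-local, this gives $\Si^{-d}\gam_\fp W\cong Y_\fp\cong T$.
\end{proof}

\begin{remark}
The theorem applies also in topology. Let $A$ be a coconnective commutative $k$-algebra spectrum with $\pi_0A=k$ and $R:=\pi_{-*}A$ noetherian. Suppose that $A$ has Gorenstein duality of shift $s$, that is, $\gam_\fm A\cong\Si^sT_\fm(A)$. Since $I(\fm)=R^\vee$, the objects $C:=A$ and $W:=\Si^{-s}A$ in the homotopy category of $A$-modules satisfy the hypothesis of Theorem~\ref{thm:general}. Hence $\gam_\fp A\cong\Si^{s+d}T_\fp(A)$ for every $\fp$. So for these algebras Gorenstein duality implies local Gorenstein duality, an implication that the introduction of \cite{BCHV21} records as not known in general.
\end{remark}

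\section{$G$-modules and complexes of injectives}
\label{sec:G}

From now on $G$ is a finite group scheme over $k$ and $R:=H^*(G,k)$. By the theorem of Friedlander and Suslin~\cite{FS97}, $R$ is a finitely generated $k$-algebra, and $\Ext^*_G(M,N)$ is a finitely generated $R$-module for finite dimensional $M$ and $N$. Recall also that projective and injective $G$-modules coincide.

\subsection*{Complexes of injectives}
Let $\KInj G$ be the homotopy category of complexes of injective $G$-modules, and write $\Hom_\sfK$ for homotopy classes of maps between any two complexes. The facts in the next two paragraphs are from \cite[\S\S2, 7, 8]{Krause05}.

The category $\KInj G$ is compactly generated, and taking injective resolutions identifies the bounded derived category of finite dimensional modules with its subcategory of compact objects. An injective resolution $M\to\sfi M$ of a module induces a bijection $\Hom_\sfK(\sfi M,X)\cong\Hom_\sfK(M,X)$ for $X$ in $\KInj G$. The tensor product over $k$ has unit $\sfi k$, whose graded endomorphism ring is $R$. Thus $\KInj G$ is $R$-linear, and it is noetherian by finite generation.

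A projective resolution $\sfp M$ fits in an exact triangle
\begin{equation}
\label{eq:tate}
\sfp M\lra\sfi M\lra\sft M\lra\Si\,\sfp M\,,
\end{equation}
and it lies in the localising subcategory generated by $kG$. The Tate resolution $M\mapsto\sft M$ is an $R$-linear triangle equivalence from $\StMod G$, with suspension $\Omega^{-1}$ and compact objects $\stmod G$, to the full subcategory of acyclic complexes in $\KInj G$.

\subsection*{Duality at the maximal ideal}
The next statement is a form of the Auslander--Reiten formula of Krause and Le~\cite{KL06}. It has a short direct proof.

\begin{proposition}
\label{pr:maximal}
For $\fm$-torsion $X$ in $\KInj G$ there is a natural isomorphism
\[
\Hom_\sfK(X,\sfi\delta_G)\cong\Hom_k(\Hom_\sfK(\sfi k,X),k)\,.
\]
\end{proposition}

\begin{proof}
For a projective module $U$, the natural map $\Hom_G(k,kG)\otimes_{kG}U\to\Hom_G(k,U)$ is bijective. Taking $k$-duals gives $\Hom_G(U,\delta_G)\cong\Hom_k(\Hom_G(k,U),k)$. Apply this to the terms of any $X$ in $\KInj G$ and pass to cohomology, to get
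\[
\Hom_\sfK(X,\delta_G)\cong\Hom_k(\Hom_\sfK(k,X),k)\cong\Hom_k(\Hom_\sfK(\sfi k,X),k)\,.
\]

It remains to see that $\Hom^*_\sfK(X,\delta_G)\to\Hom^*_\sfK(X,\sfi\delta_G)$ is bijective when $X$ is $\fm$-torsion. The $X$ for which it is bijective form a localising subcategory, so we may assume that $X$ is also compact, and then that it is a minimal bounded below complex of injectives. For each of the finitely many simple modules $S$, minimality gives $\Hom^n_\sfK(\sfi S,X)\cong\Hom_G(S,X^n)$. This vanishes for $n\gg0$, since $\Hom^*_\sfK(\sfi S,X)$ is finitely generated and $\fm$-torsion. So $X$ is a bounded complex of projectives, and $\Hom^*_\sfK(X,-)$ inverts the quasi-isomorphism $\delta_G\to\sfi\delta_G$.
\end{proof}

\subsection*{Duality at the other primes}
Theorem~\ref{thm:general} now applies with $C=\sfi k$ and $W=\sfi\delta_G$. For each $\fp$ in $\Spec R$ it yields an isomorphism in $\KInj G$:
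\begin{equation}
\label{eq:KInj}
\gam_\fp(\sfi\delta_G)\cong\Si^dT_\fp(\sfi k)\,,\qquad\text{where $d=\dim R/\fp$.}
\end{equation}
To read this in $\StMod G$ we use a standard comparison, also found in \cite[\S2]{BIKP19}.

\begin{lemma}
\label{le:compare}
For any $G$-module $M$ and prime $\fp\neq\fm$, the map $(\sfi M)_\fp\to(\sft M)_\fp$ is invertible and $\sft(\gam_\fp M)\cong\gam_\fp(\sfi M)$.
\end{lemma}

\begin{proof}
For degree reasons, $\fm$ acts as zero on the object $kG$. Hence $(kG)_\fp=0$, so $(\sfp M)_\fp=0$, and the first assertion follows from \eqref{eq:tate}. It also follows that $\fm$ annihilates $\Hom^*_\sfK(kG,X)$, which is the cohomology of the complex $X$. Thus every $\fp$-local complex is acyclic.

When $X$ is acyclic, $\Hom^*_\sfK(\sfp D,X)=0$ for each finite dimensional module $D$, so
\begin{equation}
\label{eq:acyclic}
\Hom^*_\sfK(\sft D,X)\cong\Hom^*_\sfK(\sfi D,X)\,.
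\end{equation}
The $\sfi D$ generate the compact objects of $\KInj G$ as a thick subcategory. Therefore $\sft$ identifies the $\fp$-local objects of $\StMod G$ with those of $\KInj G$, and likewise the $\fp$-local $\fp$-torsion objects. As $\gam_\fp$ is defined by adjoints to the inclusions of these subcategories, $\sft(\gam_\fp M)\cong\gam_\fp(\sft M)\cong\gam_\fp(\sfi M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are natural isomorphisms
\begin{align*}
\tExt^i_G(M,\gam_\fp(\delta_G))&\cong\Hom_\sfK(\sft M,\Si^i\gam_\fp(\sfi\delta_G))\\
&\cong\Hom_\sfK(\sft M,\Si^{d+i}T_\fp(\sfi k))\\
&\cong\Hom_\sfK(\sfi M,\Si^{d+i}T_\fp(\sfi k))\\
&\cong\Hom_R(H^{*-d-i}(G,M),I(\fp))\,.
\end{align*}
Lemma~\ref{le:compare} gives the first, and also the third since $T_\fp(\sfi k)$ is $\fp$-local. The second is \eqref{eq:KInj} and the fourth is \eqref{eq:T}.
\end{proof}

By \eqref{eq:acyclic} one has $\Hom^*_\sfK(\sfi k,\sft M)\cong\sHom^*_G(k,M)$. Taking $i=-d$ and applying \eqref{eq:T} to the second line above therefore gives
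\begin{equation}
\label{eq:stable}
\sHom_G(M,\Omega^d\gam_\fp(\delta_G))\cong\Hom_R(\sHom^*_G(k,M),I(\fp))\,.
\end{equation}
In other words $\gam_\fp(\delta_G)\cong\Omega^{-d}T_\fp(k)$ in $\StMod G$, which is the form of the theorem stated in \cite[Theorem~5.1]{BIKP19}.

\section{The local Serre functor}
\label{sec:serre}

As in \cite{BIKP19}, Serre duality for $\sfC=\gamma_\fp(\stmod G)$ is now a formal consequence.

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
The module $V:=\Omega^d\delta_G$ is tensor invertible in $\stmod G$, so $V\otimes_k-$ induces an $R$-linear triangle equivalence of $\sfC$ with itself.

Given $M,N$ in $\sfC$, set $L:=M^\vee\otimes_kN$. For any finite dimensional module $D$,
\[
\sHom^*_G(D,L_\fp)\cong\sHom^*_G(M,D^\vee\otimes_kN)_\fp\,.
\]
A power of $\fp$ annihilates the identity of $M$ in $\sfC$, and hence also this module. Thus $L_\fp$ is $\fp$-torsion. Now consider the isomorphisms
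\begin{align*}
\Hom_R(\Hom^*_\sfC(M,N),I(\fp))&\cong\Hom_R(\sHom^*_G(k,L),I(\fp))\\
&\cong\sHom_G(L,\gam_\fp V)\\
&\cong\sHom_G(L,V_\fp)\\
&\cong\Hom_\sfC(N,V\otimes_kM)\,.
\end{align*}
The first holds by adjunction, as $I(\fp)$ is $\fp$-local, and the second is \eqref{eq:stable}. In the third, both targets are $\fp$-local, so $L$ may be replaced by the $\fp$-torsion object $L_\fp$, and then one uses that $\gam_\fp V=\gam_{\mcV(\fp)}(V_\fp)$. The last is \eqref{eq:local} and adjunction.

These isomorphisms are natural for morphisms in $\stmod G$. Each morphism $N\to N'$ in $\sfC$ has the form $s^{-1}f$, where $f\colon N\to\Omega^{-n}N'$ and $s\colon N'\to\Omega^{-n}N'$ are morphisms in $\stmod G$, with $s$ given by an element of $R\setminus\fp$. The same applies in the variable $M$, so they are natural on $\sfC$.
\end{proof}

\appendix

\section{Injective hulls and Noether normalisation}

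Here we describe Matlis duality at $\fp$ in terms of the rings $P\subseteq Q$ of Construction~\ref{con:residue}. Statements of this kind are standard; compare \cite[Lemma~A.3]{BIKP19}.

\begin{lemma}
\label{le:hull}
For $\fp$-torsion $R$-modules $N$ there is a natural isomorphism
\[
\Hom_R(N,I(\fp))\cong\Hom_P(N,Q)\,.
\]
\end{lemma}

\begin{proof}
One has $P\subseteq R/\fp\subseteq I(\fp)$. The $P$-module $Q$ is injective, so the inclusion $P\to Q$ extends to a $P$-linear map $\rho\colon I(\fp)\to Q$. Composition with $\rho$ is a natural map from the left hand side to the right hand side.

Both sides are exact functors of $N$ that take direct sums to products. So the class of $R$-modules for which the map is bijective is closed under direct sums, cokernels and extensions. If it contains the twists of $R/\fp$, it contains all $R/\fp$-modules, then all $R/\fp^n$-modules, and then all $\fp$-torsion modules.

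The graded domain $K:=Q\otimes_PR/\fp$ is finite over $Q$, so it is the graded field of fractions of $R/\fp$. It is also the submodule of $I(\fp)$ annihilated by $\fp$. For the twists of $R/\fp$, taken together, the map in question is therefore
\[
K\lra\Hom^*_Q(K,Q)\,,\qquad x\mapsto(y\mapsto\rho(xy))\,.
\]
This is $Q$-linear, and it is injective because $\rho(xx^{-1})=1$ for $x\neq0$. Its source and target have the same finite rank over $Q$, so it is bijective.
\end{proof}

\end{document}
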